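# Quark electric dipole moments in the constrained MSSM to all orders in the renormalization group logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the quark dipole moments induced by the Kobayashi–Maskawa phase in the MSSM with real, flavour-blind soft terms at a high scale. We first prove that running generates no phase in $B$, in the gaugino masses or in the diagonal trilinear couplings. This holds at every loop order and for any number of generations. We then obtain the chargino and gluino contributions of order $1/m^2$ with all leading logarithms summed, for arbitrary top and bottom Yukawa couplings. For universal boundary conditions, neglecting lepton Yukawa couplings and a small hypercharge difference, the squark mass matrices are exactly quadratic in $Y^\dagger Y$ and the result has a closed form. It yields an upper bound over the parameter space. At a representative point with $\tan\beta=10$ and a unified gaugino mass of 1 TeV, $d_d\simeq4\cdot10^{-39}\,e\cdot$cm. We also find the coefficient of the leading four-generation term.

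## 1. Introduction

The neutron electric dipole moment (EDM) is bounded by $1.8\cdot10^{-26}\,e\cdot$cm [1], while the Standard Model predicts about $10^{-32}\,e\cdot$cm [2]. Supersymmetric models usually meet this bound by taking the soft terms real and flavour-blind at a high scale $\Lambda$. The Kobayashi–Maskawa (KM) phase still enters the squark masses during the evolution to the superpartner scale $m$. The resulting dipole moments are an irreducible prediction of these models.

Numerical calculations of this effect gave values between $10^{-33}$ and $10^{-27}\,e\cdot$cm [3–5]. Flavour symmetry fixes its dependence on the small Yukawa couplings [6, 7]. Romanino and Strumia [7] used this to estimate
$$d_d\sim10^{-31}(\tan\beta/55)^3(200\,{\rm GeV}/m)^2\;e\cdot{\rm cm},$$
with the numerical coefficients undetermined. They also argued that $B$ acquires a small phase.

Hamzaoui, Pospelov and Roiban [8] calculated the first nonvanishing terms in
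$$t=(4\pi)^{-2}\ln(\Lambda^2/m^2).$$
They conjectured that higher powers of $t$ would not change the answer by many orders of magnitude, and they estimated a much larger effect for four generations. Their chargino and gluino terms fall as $1/m^6$ and $1/m^4$, so the $1/m^2$ term, which dominates for heavy superpartners, was left open. Later work studied the running of minimally flavour violating soft terms and the limits on additional phases [9]. To our knowledge it did not determine this term.

Here we calculate it to all orders in $t$. We use the known encoding of soft terms in wave-function factors [10–12]. Related ideas have appeared elsewhere. Hermiticity of these factors protects $\bar\theta$ in Ref. [13], and supersymmetry exposes cancellations in seesaw-induced lepton EDMs in Ref. [14]. In mirage mediation, dependence on one real modulus gives real soft terms and closed solutions, derived in Ref. [15] without flavour mixing.

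Section 2 contains the general results and the three-generation calculation. Section 3 treats four generations, and Section 4 gives our conclusions. The matrix algebra is in the Appendix.

## 2. Dipole moments with three generations

We define the EDMs and chromoelectric moments (CEDMs) at the scale $m$ by
$$
{\cal L}_{\rm eff}=-\frac i2\sum_i\bar q_i\left(d_i\,F\sigma+\tilde d_i\,g_3t^aG^a\sigma\right)\gamma_5q_i .\tag{1}
$$
The superpotential is
$$
W=\bar U{\bf Y}_uQH_u+\bar D{\bf Y}_dQH_d+\bar E{\bf Y}_eLH_d+\mu H_uH_d .\tag{2}
$$
At $\Lambda$ the scalar masses are flavour-blind and the trilinear couplings are ${\bf a}_f=A_{f0}{\bf Y}_f$. The parameters $A_{f0}$, $B$, $\mu$ and the gaugino masses $M_a$ are real there. We write
$$
{\bf h}_{u,d}={\bf Y}_{u,d}^\dagger{\bf Y}_{u,d},\qquad
{\bf T}_u={\bf a}_u-\mu\cot\beta\,{\bf Y}_u,\qquad
{\bf T}_d={\bf a}_d-\mu\tan\beta\,{\bf Y}_d ,\tag{3}
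$$
so the left-right squark masses are $v_u{\bf T}_u$ and $v_d{\bf T}_d$. For a single flavour, $h_f=Y_f^2$ and ${\cal A}_f=T_f/Y_f$. A dot denotes $d/dt$.

**Absence of induced phases**

Consider a general superpotential with couplings $Y^{ijk}$ and $\mu^{ij}$, and corresponding soft terms $a^{ijk}$ and $b^{ij}$. For a matrix $X$ let
$$(X\cdot Y)^{ijk}=X^i{}_lY^{ljk}+X^j{}_lY^{ilk}+X^k{}_lY^{ijl},$$
and similarly for $\mu$. Then $\beta_Y=\gamma\cdot Y$ and $\beta_\mu=\gamma\cdot\mu$, where $\gamma$ is the Hermitian anomalous dimension. In dimensional reduction, to all orders [11],
$$
\begin{gathered}
\beta_a=\gamma\cdot a-2({\cal O}\gamma)\cdot Y,\qquad
\beta_b=\gamma\cdot b-2({\cal O}\gamma)\cdot\mu,\qquad
\beta_M=2{\cal O}(\beta_g/g),\\
{\cal O}=\sum Mg^2\frac{\partial}{\partial g^2}-a\frac{\partial}{\partial Y}.
\end{gathered}\tag{4}
$$
We claim that the form
$$
a=X\cdot Y,\qquad b=X\cdot\mu+B_0\mu,\qquad X=X^\dagger,\qquad M_a,\ B_0\ {\rm real},\tag{5}
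$$
with $X$ commuting with the gauge group, is preserved by Eq. (4).

To prove this, let $\partial_X=(X\cdot Y)\,\partial/\partial Y$ and let $\bar\partial_X$ be its conjugate. The operator
$$\delta=\partial_X+\bar\partial_X-2\sum Mg^2\,\partial/\partial g^2$$
is a derivative along a real direction in coupling space. Hence $\delta\gamma$ is Hermitian and $\delta(\beta_g/g)$ is real.

Covariance under the unitary field redefinition $e^{i\epsilon X}$ gives $(\partial_X-\bar\partial_X)\gamma=[X,\gamma]$ and $(\partial_X-\bar\partial_X)\beta_g=0$. Therefore
$$
-2{\cal O}\gamma=\delta\gamma+[X,\gamma],\qquad -2{\cal O}(\beta_g/g)=\delta(\beta_g/g).\tag{6}
$$
Since $[X,\gamma]\cdot Y=X\cdot(\gamma\cdot Y)-\gamma\cdot(X\cdot Y)$, Eq. (4) becomes
$$\beta_a=X\cdot\beta_Y+\delta\gamma\cdot Y,\qquad \beta_b=X\cdot\beta_\mu+\delta\gamma\cdot\mu+B_0\beta_\mu .$$
Thus Eq. (5) solves Eq. (4) provided
$$
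\beta_X=\delta\gamma,\qquad\beta_M=-\delta(\beta_g/g),\qquad B_0={\rm const}.\tag{7}
$$
This system closes on Hermitian $X$ and real $M_a$. Uniqueness of the solution proves the claim.

Our boundary conditions have the form (5), with $X_U=A_{u0}$, $X_D=A_{d0}$ and $X_E=A_{e0}$. At every scale, then,
$${\bf a}_d=X_D{\bf Y}_d+{\bf Y}_dX_Q+X_{H_d}{\bf Y}_d,\qquad B=B_0+X_{H_u}+X_{H_d},$$
and likewise for ${\bf a}_{u,e}$. In a basis where ${\bf Y}_f$ is real and diagonal,
$$
{\rm Im}\,({\bf a}_f)_{ii}={\rm Im}\,B={\rm Im}\,M_a=0 .\tag{8}
$$
In particular, the term ${\rm Im}\,B\propto A_{u0}-A_{d0}$ in Eq. (3) of Ref. [7] has coefficient zero. So do the hypercharge and lepton terms expected there. The approximate reality seen numerically in Ref. [3] is exact. The EDMs can therefore arise only when the superpartners are integrated out.

**Solution of the one-loop equations**

Let $Z_i(t,\epsilon)$ be the wave-function matrices of the unbroken theory with fixed superpotential and initial values
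$$Z_i=e^{-X_{i0}\epsilon-m_{i0}^2\epsilon^2/2},\qquad g_a^{-2}=g_{a0}^{-2}(1+M_{a0}\epsilon).$$
The one-loop soft terms follow by setting $\epsilon=\theta^2+\bar\theta^2$ [10, 12]. In the unnormalized field basis, with a prime for $\partial/\partial\epsilon$ and $\epsilon\to0$ at the end,
$$
X=-Z^{-1}Z',\qquad m^2=X' .\tag{9}
$$
The hypercharge trace term, if present, only shifts the masses by flavour-blind amounts.

Now take universal parameters $m_0$, $A_0$ and $M$. Neglect ${\bf Y}_e$, and give $\bar D$ the same $U(1)$ Casimir as $\bar U$, which changes the gauge evolution factor of ${\bf h}_d$ by about 5%. We call this *the universal case*. A similar approximation is customary for $Y_t=Y_b$ without mixing [16]; here the quark Yukawa matrices are arbitrary.

Define
$$\Gamma=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad {\cal E}(t)=\exp\int_0^t\Gamma\,dt,\qquad \ell={\cal E}^{-1}\int_0^t{\cal E}\,dt .$$
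Remove the gauge factors and initial values from the $Z_i$. Every term in their evolution equations then carries the same factor
$$f=e^{A_0\epsilon+3m_0^2\epsilon^2/2}\,{\cal E}\!\left(\frac t{1+M\epsilon}\right).$$
The remaining matrices depend on $t$ and $\epsilon$ only through $\hat t=\int_0^tf\,dt$. Its derivatives are
$$
\begin{aligned}
\alpha&\equiv\hat t'/f=A_0\ell-M(t-\ell),\\
\sigma&\equiv\hat t''/f=\alpha^2/\ell+3m_0^2\ell+M^2\left[t^2\Gamma-(t-\ell)^2/\ell\right].
\end{aligned}\tag{10}
$$
Let $\hat\gamma=Z^{-1}\dot Z$ for these matrices. For canonical fields it equals ${\bf h}_u+{\bf h}_d$ for $Q$, $2{\bf Y}_u{\bf Y}_u^\dagger$ for $\bar U$, and $3\,{\rm Tr}\,{\bf h}_u$ for $H_u$. By the chain rule, the Yukawa parts of Eq. (9) are
$$X=-\alpha\hat\gamma,\qquad m^2=-\sigma\hat\gamma-\alpha^2(\dot{\hat\gamma}-\Gamma\hat\gamma).$$
Using $\dot{\bf Y}_u=-\frac12{\bf Y}_u(3{\bf h}_u+{\bf h}_d+3\,{\rm Tr}\,{\bf h}_u-\Gamma)$, we obtain
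$$
\begin{aligned}
{\bf m}_Q^2&=m_{Q1}^2-\sigma_u{\bf h}_u-\sigma_d{\bf h}_d+\alpha^2\left(3{\bf h}_u^2+3{\bf h}_d^2+\{{\bf h}_u,{\bf h}_d\}\right),\\
{\bf m}_U^2&=m_{U1}^2-2{\bf Y}_u\left[\sigma_u-\alpha^2(3{\bf h}_u+{\bf h}_d)\right]{\bf Y}_u^\dagger,\\
{\bf a}_u&={\bf Y}_u\left[A_0-Mt\Gamma-\alpha(3\,{\rm Tr}\,{\bf h}_u+3{\bf h}_u+{\bf h}_d)\right],
\end{aligned}\tag{11}
$$
and the same with $u\leftrightarrow d$. Here $\sigma_{u,d}=\sigma-3\alpha^2\,{\rm Tr}\,{\bf h}_{u,d}$, and $m^2_{Q1,U1,D1}$ are the masses evolved by gauge interactions alone.

In terms of the low-scale Yukawa matrices, the iteration of Ref. [8] thus *terminates*, for any number of generations. At small $t$, Eq. (11) reproduces the coefficients $c_2,f_2,c_2',l_2$ of that paper. For its $l_2'$ we find $2t^2A_0^2$ instead.

**Flavour structure of the loops**

The $1/m^2$ term contains one Higgs insertion. Unless the insertion is on a squark line, the one-loop flavour structure is ${\bf Y}_d$ times a Hermitian matrix, and its diagonal is real. With $G_Q=(x+{\bf m}_Q^2)^{-1}$ and so on, where $x$ is the Euclidean momentum squared, only two structures remain:
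$$
K_\chi=G_Q{\bf T}_u^\dagger G_U{\bf Y}_u,\qquad K_g={\bf Y}_d^{-1}G_D{\bf T}_dG_Q .\tag{12}
$$
They belong to the charged higgsino and the gluino. We omit the bino, which multiplies $K_g$ by a coupling smaller by $g'^2/24g_3^2$. In momentum form, the standard one-loop expressions [17] read
$$
\begin{aligned}
\frac{d_i}{e}&=-\frac{m_i}{16\pi^2}\int_0^\infty\! x\,dx\;{\rm Im}\left[\frac{8g_3^2M_3^3}{9(x+M_3^2)^3}K_g+\frac{\mu\tan\beta\,(x+\frac23\mu^2)}{(x+\mu^2)^3}K_\chi\right]_{ii},\\
\tilde d_i&=-\frac{m_i}{16\pi^2}\int_0^\infty\! x\,dx\;{\rm Im}\left[\frac{g_3^2M_3(3x+\frac13M_3^2)}{(x+M_3^2)^3}K_g+\frac{\mu^3\tan\beta}{(x+\mu^2)^3}K_\chi\right]_{ii}.
\end{aligned}\tag{13}
$$

Inside $K_{\chi,g}$ we neglect the $u$, $d$ and $s$ Yukawa couplings. We can then choose a doublet basis whose third vector is $b_L$ and in which both matrices are real. To lowest order in the small mixings $\tau_i$, the top and charm rows of ${\bf Y}_u$ are $Y_t(\tau_1,\tau_2,1)$ and $Y_c(0,1,-\tau_2)$.

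The phase now resides in the vector $d_L=(c_1,c_2,0)$:
$$J\equiv{\rm Im}(V_{cd}^*V_{cb}V_{tb}^*V_{td})=-\tau_1\tau_2\,{\rm Im}(c_2^*c_1).$$
Consequently
$$
{\rm Im}\,K_{dd}=-{\rm Im}\,K_{ss}=-J\omega,\qquad\omega=\frac{K_{21}-K_{12}}{\tau_1\tau_2}.\tag{14}
$$
This contains the relation $d_s/m_s=-d_d/m_d$ of Ref. [7]. For $Y_c=0$ the light block is symmetric and $\omega$ vanishes. We calculate the term linear in $h_c$. The relative corrections are of order $|V_{cb}|^2$, $h_s/h_b$, or smaller mass ratios squared.

For general flavour-blind boundary conditions, $\omega$ is determined by the running couplings of the theory *without mixing*. With all integrals taken from $0$ to $t$, define
$$
\begin{gathered}
z=e^{\int(h_t+h_b)},\qquad z_{t,b}=e^{2\int h_{t,b}},\qquad p=\int zh_t,\qquad q=\int zh_b,\qquad w=\int h_c,\\
\lambda=\frac1{zz_t}\int zz_th_b,\qquad R=1+q-z\lambda,\qquad\bar w=\int h_cR .
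\end{gathered}\tag{15}
$$
Note that $z=1+p+q$. We also need
$$
\begin{gathered}
\xi=-\frac{p'}z,\qquad\eta=-\frac{q'}z,\qquad\rho=-w',\qquad\kappa=\frac{\bar w'-(1+q)w'}z,\\
\psi=-\frac{h_cR'}{h_tz},\qquad\vartheta=\lambda\xi-\frac{R'}z .
\end{gathered}\tag{16}
$$
Primes act under the integrals through $h_f'=A_fh_f$ and $A_f'=\Sigma_f$. Here $A_f$ is the running trilinear parameter, and $\Sigma_f$ is the sum of the three soft masses squared at that Yukawa vertex. The light and third-generation propagators are $Q_{1,3}=(x+m^2_{Q1,Q3})^{-1}$, and similarly $U_{1,3}$ and $D_{1,3}$.

**Chargino contribution**

Parts A and B of the Appendix give
$$
\begin{aligned}
\omega_\chi={}&h_tQ_1U_3\Big[\kappa+\psi+\rho'\eta Q_1-{\cal A}_tQ_3(\kappa'+\rho'\eta'Q_1)+\psi'U_1({\cal A}_t-{\cal A}_c-\eta-{\cal A}_t\xi'Q_3)\Big]\\
&+h_cQ_1U_1\Big[-\vartheta+{\cal A}_cQ_1(\xi'\eta'Q_3-\xi\eta)+\xi'Q_3\big(\vartheta-\eta+\lambda({\cal A}_c+\eta)\big)\Big].
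\end{aligned}\tag{17}
$$
This holds to all orders in $t$, $h_t$ and $h_b$. It includes the $\tau$ Yukawa coupling and the true hypercharges. It also allows unequal $A_{f0}$, gaugino masses and scalar masses.

In the universal case put
$$\sigma_t=\sigma_u-\alpha^2(3h_t+h_b),\qquad\sigma_b=\sigma_d-\alpha^2(3h_b+h_t),$$
so that
$$m_{Q3}^2=m_{Q1}^2-h_t\sigma_t-h_b\sigma_b,\qquad m_{U3}^2=m_{U1}^2-2h_t\sigma_t,\qquad m_{D3}^2=m_{D1}^2-2h_b\sigma_b .$$
Then Eq. (17) reduces to
$$
\boxed{\;\omega_\chi=h_ch_t^2h_b\,U_1\Big[\alpha(\sigma_t-\alpha{\cal A}_t)(3\sigma_b-\sigma_t)Q_1^2Q_3+2\sigma_u\sigma_tQ_1^2U_3(\alpha-{\cal A}_t\sigma_bQ_3)+6\alpha^3Q_1U_3\Big]\;}\tag{18}
$$

**Gluino contribution**

Here the right-handed down squarks also enter. For $i=1,2$ let
$$Z_1=1,\quad Z_2=1+w,\qquad p_1=p,\quad p_2=p-pw-\bar w,\qquad Q_2=Q_1-\rho'Q_1^2,$$
and
$$
\begin{gathered}
j_i=\int z_b\dot p_i,\qquad\xi_i=-\frac{Z_ip_i'}z,\qquad\chi_i=\frac{Z_i}z\Big(p_i'-\frac{j_i'}{z_b}\Big),\\
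n_i=\frac{Z_i}z\Big(\frac{z\chi_i}{Z_i}\Big)'-\xi_i\frac{z_b'}{z_b}.
\end{gathered}\tag{19}
$$
Thus $\xi_1=\xi$ and $\xi_2=\xi+\kappa-\rho$. With $\langle f,g\rangle=f_2g_1-f_1g_2$ taken to first order in $h_c$, we find
$$
\begin{aligned}
\omega_g=D_1\Big\{&\rho\xi\eta Q_1^2+Q_1Q_3\big[\xi\kappa'-\kappa\xi'+\eta'Q_1(\xi\rho'-\rho\xi')\big]\\
&-Q_3\langle\chi_i,\xi_i'Q_i\rangle-D_3\big\langle n_i,(\xi_i-{\cal A}_b\xi_i'Q_3)Q_i\big\rangle\Big\}.
\end{aligned}\tag{20}
$$
In the universal case,
$$
\boxed{\;\omega_g=-h_ch_t^2h_b\,\alpha^2D_1\Big[\alpha(3\sigma_b-\sigma_t)Q_1^2Q_3+2\sigma_uQ_1^2D_3(\alpha-{\cal A}_b\sigma_tQ_3)+6\alpha^2{\cal A}_bQ_1Q_3D_3\Big]\;}\tag{21}
$$
The gluino term therefore has a double zero at $A_0=M(t/\ell-1)$.

At small $t$, Eqs. (18) and (21) begin at $t^3$ and $t^4$, as counted in Ref. [7]. The lower powers of $t$ in Ref. [8] come with extra factors $v^4/m^4$ and $v^2/m^2$. The up-type moments follow by interchanging the up and down sectors, with $\tan\beta\leftrightarrow\cot\beta$, $J\to-J$ and the appropriate charges in Eq. (13).

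**Size of the effect**

For superpartners of a few TeV we take $t=0.37$ and $g^2(\Lambda)=0.48$. This gives $g_3^2=1.03$, $\Gamma=6.9$, $\ell=0.152$, $M_3=2.14M$ and
$$m_{Q1}^2=m_0^2+3.61M^2,\qquad m_{U1}^2=m_{D1}^2=m_0^2+3.25M^2 .$$
We also use $h_t=0.64$, $h_c=8\cdot10^{-6}$, $h_b\simeq1.7\cdot10^{-4}\tan^2\beta$, $m_d=2.2$ MeV and $J=3.1\cdot10^{-5}$.

Let $m$ now be the smallest squark soft mass, and let $r=\max(|{\cal A}_t|,|{\cal A}_b|\cot\beta)/m$. Assume $\tan\beta\ge2$ and $h_b\le h_t$. Part C of the Appendix shows that, in the universal case, every $m_0,M,A_0$ with positive squark masses squared obeys
$$
\frac{|d_d|}e,\ |\tilde d_d|\ \le\ (4+5r)\,\frac{m_dJh_ch_t^2h_b\tan\beta}{16\pi^2m^2}
\simeq(4+5r)\cdot5\cdot10^{-36}\,{\rm cm}\,\Big(\frac{\tan\beta}{10}\Big)^3\Big(\frac{\rm TeV}m\Big)^2 .\tag{22}
$$
For $r\le3$ and $m\ge2$ TeV this is below $10^{-32}$ cm throughout the stated range of $\tan\beta$.

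The bound ignores cancellations, and actual values can be far smaller. Take $m_0=M$, $A_0=-2M$, $\mu=1.45M$ and $\tan\beta=10$. In units $M=1$,
$$\alpha=-0.522,\quad(\sigma_u,\sigma_t,\sigma_b)=(2.358,\,1.830,\,2.679),\quad({\cal A}_t,{\cal A}_b)=(-2.685,\,-18.66).$$
Then
$$
\begin{aligned}
\omega_\chi&=h_ch_t^2h_b\,(30.8-12.7x-0.85x^2)\,Q_1^2Q_3U_1U_3,\\
\omega_g&=h_ch_t^2h_b\,(0.4+9.9x)\,Q_1^2Q_3D_1D_3 .
\end{aligned}
$$
The integrals in Eq. (13) are elementary and give
$$
d_d\simeq4\cdot10^{-39}\Big(\frac{\rm TeV}M\Big)^2e\cdot{\rm cm},\qquad
\tilde d_d\simeq8\cdot10^{-39}\Big(\frac{\rm TeV}M\Big)^2{\rm cm}.\tag{23}
$$
The chargino supplies about 90% of each. The numerical estimate of Ref. [7], with a superpartner mass $2M$, is about $10^3$ times larger. Its parametric formula remains more than ten times larger when our couplings are inserted. The corresponding contribution to the neutron EDM has the same order as Eq. (23), up to hadronic uncertainties [18].

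## 3. Dipole moments with four generations

A sequential fourth generation is now strongly disfavoured by Higgs data [19], but the estimate of Ref. [8] can be tested with the same method. That estimate replaced the sine of a soft phase by a CP-odd product of mixing angles. By Eq. (8), no such soft phase is generated. The effect comes from misalignment of the matrices (11) in the products (12).

Expand these products in ${\bf h}_u$ and ${\bf h}_d$ at fixed traces. In the down-quark mass basis, a factor ${\bf h}_d$ at either end of a product multiplies its diagonal by a real number, and a palindromic product is Hermitian. Through fourth degree, the only imaginary diagonal element is therefore
$$I_i={\rm Im}({\bf h}_u^2{\bf h}_d{\bf h}_u)_{ii}=-{\rm Im}({\bf h}_u{\bf h}_d{\bf h}_u^2)_{ii}.$$
Its coefficient depends on the number of generations only through the traces.

For three generations, ${\bf h}_u^2{\bf h}_d{\bf h}_u$ has $\omega=h_ch_t^2h_b$. The coefficient can thus be read from Eqs. (18) and (21), with $\sigma_{t,b}\to\sigma_{u,d}$ and with light-generation propagators and ${\cal A}_{u,d}$. Keeping the three heavy quarks,
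$$
I_s=h_th_{t'}(h_t-h_{t'})\,h_{b'}\,{\rm Im}(V_{ts}^*V_{tb'}V_{t'b'}^*V_{t's}).\tag{24}
$$
Set the light squark masses, $M_3$ and $\mu$ equal to $m$, and put $\sigma_u=\sigma_d=s$. With $\alpha$, $s$ and ${\cal A}$ in units of $m$, the leading term is
$$
\begin{aligned}
\tilde d_s=-\frac{m_sI_s}{16\pi^2m^2}\Big[&\tan\beta\Big(\frac{2\alpha s^2-\alpha^2s{\cal A}_u}{15}+\frac{3\alpha^3}{10}-\frac{s^3{\cal A}_u}{21}\Big)\\
&-g_3^2\alpha^2\Big(\frac{11\alpha s}{45}+\frac{11\alpha^2{\cal A}_d}{30}-\frac{23s^2{\cal A}_d}{315}\Big)\Big].
\end{aligned}\tag{25}
$$
The estimate of Ref. [8] corresponds to a bracket of size $5g_3^2/18\approx0.4$. For $|\alpha|\le0.2$, $|s|\le0.3$, $|{\cal A}|\le1$, $\tan\beta=1$ and $g_3^2\le1.5$, the bracket is below $0.01$. The enhancement by heavy Yukawa couplings survives, but with a much smaller coefficient when the squarks are nearly degenerate.

For large splittings, Eq. (11) should be inserted in Eq. (13) without expansion. As always in the universal case, lepton Yukawa couplings are neglected here, including the fourth one.

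## 4. Conclusions

With real, flavour-blind boundary conditions, the KM phase induces no phase in $B$, in the gaugino masses or in the diagonal trilinear couplings at any order of the running.

The dipole moments generated at the superpartner threshold are given by Eqs. (13), (17) and (20), with every power of the large logarithm included. In the universal case they reduce to Eqs. (18) and (21) and obey the bound (22). For the term that dominates at large $m$, this replaces the estimates of Refs. [6, 7] and the conjecture of Ref. [8] by a calculation.

The dipole results use one-loop running and one-loop matching. They omit two-loop matching, whose $\tan\beta$-enhanced part can matter at the largest $\tan\beta$. We have also not calculated the $\theta$-term, or the long-distance contributions from pairs of flavour-changing operators. Equation (22) therefore bounds the down-quark dipole moments and not the whole neutron EDM.

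## Appendix

**A)** We first obtain the soft matrices for general flavour-blind boundary conditions. Absorb all flavour-blind factors, including the Higgs wave functions, into $f_{u,d}(t,\epsilon)$. The one-loop equations are
$$
\dot Z_Q=k_u+k_d,\qquad k_u=f_u{\bf Y}_{u0}^\dagger Z_U^{-1}{\bf Y}_{u0},\qquad\dot Z_U=2f_u{\bf Y}_{u0}Z_Q^{-1}{\bf Y}_{u0}^\dagger,\tag{A1}
$$
and similarly for $d$, with $Z(0)=1$. The rows of the initial Yukawa matrices point along
$$e_t=(\hat\tau_1,\hat\tau_2,1),\qquad e_c=(0,1,-\hat\tau_2),\qquad e_b=(0,0,1).$$

At zeroth order in $Y_c$, we have $Z_Q=1+p\,e_t^\dagger e_t+q\,e_b^\dagger e_b$, $(Z_U)_{tt}=z_t$ and $(Z_D)_{bb}=z_b$. Hence $e_tZ_Q^{-1}e_t^\dagger=1/z$ and $e_cZ_Q^{-1}e_t^\dagger=\hat\tau_2q/z$, so
$$(Z_U)_{ct}=\frac{Y_{c0}}{Y_{t0}}\hat\tau_2\int q\dot z_t=\frac{Y_{c0}}{Y_{t0}}\hat\tau_2\,z_t(R-1).$$
Inverting $Z_U$ gives
$$k_u=zh_t\,e_t^\dagger e_t+h_c\,\tilde e^\dagger\tilde e,\qquad\tilde e=e_c-\hat\tau_2(R-1)e_t .$$
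One more integration yields
$$(Z_Q)_{ii}=Z_i,\qquad(Z_Q)_{33}=z,\qquad(Z_Q)_{i3}=\hat\tau_iZ_ip_i,\qquad(Z_Q)_{12}=\hat\tau_1\hat\tau_2\,p .$$
Terms of order $h_c$ in the 12 entry of a symmetric matrix cancel in $\omega$, so we drop them.

Normalize the fields by $Z_Q=C^\dagger C$, with $C$ upper triangular, and put $\tau_i=\hat\tau_i\sqrt{z/Z_i}$. The rows of ${\bf Y}_u$ become
$$Y_t(\tau_1,\tau_2,1),\qquad Y_c\big(0,1,-\tau_2(1-\lambda)\big).$$
The zero is restored by a 1–2 rotation of order $\tau^2$. This frame can be used in Eq. (14), because $K_{21}-K_{12}$ is invariant under such rotations and under changes of the right-handed basis.

For a kinetic form $N_a|\phi_a+l\phi_b|^2+N_b|\phi_b|^2$, Eq. (9) gives the canonical off-diagonal entries
$$X_{ab}=-\sqrt{N_a/N_b}\;l',\qquad m^2_{ab}=-\sqrt{N_b/N_a}\,\big(l'N_a/N_b\big)' .$$
We apply this to $Z_Q$ and $Z_U$. The 12 entry of ${\bf m}_Q^2$ is $\hat\tau_1\hat\tau_2(-p''+p'^2/z)$. Apart from multiples of the unit matrix, the results are:

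| Matrix | 11 | 22 | 33 | $i3$ | 12 |
|---|---|---|---|---|---|
| $X_Q$ | $0$ | $\rho$ | $\xi+\eta$ | $\tau_i\xi_i$ | $\tau_1\tau_2\,\xi$ |
| ${\bf m}_Q^2$ | $0$ | $\rho'$ | $\xi'+\eta'$ | $\tau_i\xi_i'$ | $\tau_1\tau_2(\xi'-\xi\eta)$ |

For the right-handed up squarks,
$$
(X_U)_{ct}=\frac{Y_t}{Y_c}\tau_2\psi,\qquad({\bf m}_U^2)_{ct}=\frac{Y_t}{Y_c}\tau_2\psi' .\tag{A2}
$$

For the down sector, $\tilde Z={\bf Y}_{d0}^{-1}Z_D{\bf Y}_{d0}^{\dagger-1}$ obeys $\dot{\tilde Z}=2f_dZ_Q^{-1}$. Therefore
$$\tilde Z_{33}=z_b/Y_{b0}^2,\qquad\tilde Z_{i3}=-\hat\tau_i(z_bp_i-j_i)/Y_{b0}^2 .$$
When the light Yukawa couplings tend to zero, $\tilde Z^{-1}$ has only a 33 entry. The non-universal parts of ${\bf Y}_d^{-1}X_D{\bf Y}_d$ and ${\bf Y}_d^{-1}{\bf m}_D^2{\bf Y}_d$ are $-C\tilde Z'\tilde Z^{-1}C^{-1}$ and $-C(\tilde Z'\tilde Z^{-1})'C^{-1}$. They have only a third column, with
$$
({\bf Y}_d^{-1}X_D{\bf Y}_d)_{i3}=\tau_i\chi_i,\qquad({\bf Y}_d^{-1}{\bf m}_D^2{\bf Y}_d)_{i3}=\tau_in_i .\tag{A3}
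$$

**B)** The doublet propagator has $(G_Q)_{ii}=Q_i$ and
$$(G_Q)_{i3}=-\tau_i\xi_i'Q_iQ_3,\qquad(G_Q)_{12}=\tau_1\tau_2Q_1^2(\xi\eta-\xi'+\xi'^2Q_3).$$
From $Q_3^{-1}=Q_1^{-1}+\xi'+\eta'$ we have
$$
Q_1(1-\xi'Q_3)=Q_3(1+\eta'Q_1).\tag{A4}
$$

*Chargino.* By Eq. (5), the rows of ${\bf T}_u$ are
$$Y_t\big(\tau_1({\cal A}_t-\eta),\ \tau_2({\cal A}_t-\eta+\kappa+\psi),\ {\cal A}_t\big),$$
$$Y_c\big(\tau_1\tau_2\vartheta,\ {\cal A}_c,\ \tau_2[\vartheta-(1-\lambda)({\cal A}_c+\eta)]\big).$$
The required entries of $N={\bf T}_u^\dagger G_U{\bf Y}_u$ are
$$
\begin{aligned}
N_{22}&=h_c{\cal A}_cU_1,\qquad N_{31}=\tau_1h_t{\cal A}_tU_3,\\
N_{21}&=\tau_1\tau_2\,h_tU_3({\cal A}_t-\eta+\kappa+\psi-{\cal A}_c\psi'U_1),\\
N_{12}&=\tau_1\tau_2\left[h_tU_3({\cal A}_t-\eta)(1-\psi'U_1)+h_c\vartheta U_1\right],\\
N_{32}&=\tau_2\left[h_t{\cal A}_tU_3(1-\psi'U_1)+h_cU_1\big(\vartheta-(1-\lambda)({\cal A}_c+\eta)\big)\right].
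\end{aligned}
$$
Insert these in
$$\tau_1\tau_2\,\omega_\chi=Q_2N_{21}-Q_1N_{12}-(G_Q)_{12}N_{22}+(G_Q)_{23}N_{31}-(G_Q)_{13}N_{32}$$
and use Eq. (A4). The result is Eq. (17).

*Gluino.* The light block of ${\bf Y}_d^{-1}{\bf T}_d$ equals that of $X_Q$ plus a constant. Its $i3$, $3i$ and 33 entries are $\tau_i(\xi_i+\chi_i)$, $\tau_i\xi_i$ and ${\cal A}_b$. For $S={\bf Y}_d^{-1}{\bf T}_dG_Q$ this gives
$$\omega(S)=Q_1^2\left[\rho(\xi\eta-\xi'+\xi'^2Q_3)+\xi\rho'\right]-Q_3\langle\xi_i+\chi_i,\xi_i'Q_i\rangle,$$
$$S_{3i}=\tau_i(\xi_i-{\cal A}_b\xi_i'Q_3)Q_i .$$
By Eq. (A3), $\omega_g=D_1\omega(S)-D_1D_3\langle n_i,S_{3i}/\tau_i\rangle$. With Eq. (A4), this is Eq. (20).

*Universal case.* The functions (15) now depend only on $\hat t$. Using $\dot\lambda=h_b-\lambda(3h_t+h_b)$ and $\dot R=2z\lambda h_t$, we find
$$
\begin{gathered}
(\xi,\eta,\rho)=-\alpha(h_t,h_b,h_c),\qquad(\xi',\eta',\rho')=-(h_t\sigma_t,\,h_b\sigma_b,\,h_c\sigma_u),\\
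\psi=2\kappa=-2\alpha h_c\lambda,\qquad\psi'=2\kappa'=-2h_c(\alpha^2h_b+\lambda\sigma_t),\qquad\vartheta=-3\alpha h_t\lambda,\\
\chi_i=0,\qquad n_i=-2\alpha h_b\xi_i,\qquad{\cal A}_c={\cal A}_t+\alpha(3h_t+h_b).
\end{gathered}
$$
Substitution in Eq. (20) gives Eq. (21).

In Eq. (17), the terms with $\lambda$ are proportional to $U_3-U_1-2h_t\sigma_tU_1U_3=0$. The remainder is
$$h_ch_th_b\,Q_1^2Q_3\left[U_3F_1+U_1F_2+2\alpha^2h_tU_1U_3\,\frac{3\alpha/Q_3-{\cal A}_t\sigma_t}{Q_1}\right],$$
where
$$F_1=\frac{\alpha\sigma_u}{Q_3}+{\cal A}_t\Big(\frac{\alpha^2}{Q_1}-\sigma_u\sigma_b\Big),\qquad F_2={\cal A}_c\Big(\sigma_t\sigma_b-\frac{\alpha^2}{Q_3}\Big)-\frac{\alpha\sigma_t}{Q_1}.$$
Their sum is $F_1+F_2=\alpha h_t(\sigma_t-\alpha{\cal A}_t)(3\sigma_b-\sigma_t)$. Writing $U_3=U_1+2h_t\sigma_tU_1U_3$ in the first term gives Eq. (18).

*A check outside the universal case.* Set the gaugino masses and trilinear couplings to zero and keep $\Sigma_u\ne\Sigma_d$. Expansion of Eqs. (17) and (20) and direct iteration of the matrix renormalization group equations both give, at lowest order in $t$,
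$$
\begin{aligned}
\omega_\chi&=h_ch_t^2h_b\,t^3{\cal A}_cQ_1^2U_1\left[(\Sigma_u-\Sigma_d)(\tfrac13+\Sigma_uU_1)-2\Sigma_u^2\Sigma_dQ_1U_1\right],\\
\omega_g&=-h_ch_t^2h_b\,t^4{\cal A}_bQ_1^2D_1^2\,\Sigma_u(\Sigma_u-\Sigma_d)(\tfrac43-\Sigma_uQ_1).
\end{aligned}
$$

**C)** We now derive the bound (22). With the inputs of Section 2, Eq. (10) gives
$$\sigma_t\ge0.19\,m_{U1}^2+(2.73-h_b)\alpha^2 .$$
Positivity of $m_{U3}^2$ requires $m_{U1}^2>1.28\,\sigma_t$. Hence $(2.73-h_b)\alpha^2\le0.76\,\sigma_t$.

Since $\sigma_u=\sigma_t+\alpha^2(3h_t+h_b)$ and $\sigma_b=\sigma_t+5\alpha^2(h_t-h_b)$, both lie between $\sigma_t$ and $2\sigma_t$. Each light propagator $P_1\in\{Q_1,U_1,D_1\}$ therefore satisfies
$$\sigma_tP_1\le0.8,\qquad\sigma_{u,b}P_1\le1.6,\qquad0\le(3\sigma_b-\sigma_t)P_1\le4,\qquad\alpha^2P_1\le0.3 .$$
Every propagator is at most $P=(x+m^2)^{-1}$. Bounding Eqs. (18) and (21) term by term gives
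$$\frac{|\omega_\chi|}{h_ch_t^2h_b}\le4.2P^{3/2}+5.3|{\cal A}_t|P^2,\qquad\frac{|\omega_g|}{h_ch_t^2h_b}\le1.2P^{3/2}+1.4|{\cal A}_b|P^2 .$$

For any fermion mass $M_f$, we have $|M_f|\,x/(x+M_f^2)^2\le0.325/\sqrt x$. The chargino and gluino kernels of Eq. (13), including the factor $x$, are thus at most $0.325\tan\beta/\sqrt x$ and $0.975\,g_3^2/\sqrt x$. Finally,
$$\int_0^\infty\frac{P^{3/2}}{\sqrt x}\,dx=\frac2{m^2},\qquad\int_0^\infty\frac{P^2}{\sqrt x}\,dx=\frac\pi{2m^3}.$$
The total coefficient is at most $(2.73+4.92\,r)\tan\beta+2.42$. For $\tan\beta\ge2$ this is below $(4+5r)\tan\beta$, which proves Eq. (22).
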